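\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[colorlinks,linkcolor=red,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{assumption}{Assumption}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ent}{\mathrm{Ent}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\W}{\mathcal{W}}

\title[Entropic speedup and obstruction: short proofs]{Short proofs of the entropic speedup and obstruction for piecewise deterministic samplers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Monmarch\'e and Wang proved that Randomized Hamiltonian Monte Carlo (RHMC) converges in relative entropy at the ballistic rate, whereas the Zig-Zag Process and the Bouncy Particle Sampler satisfy no uniform entropy decay. We give short proofs of both results, in slightly stronger forms. For RHMC, we apply a static inequality of HWI type to the time-averaged law of $N$ independent copies of the process, and let $N\to\infty$. No transport map or Wasserstein distance is differentiated in time, and the solution is never regularized. A variant of the argument covers potentials with an arbitrary lower bound on the Hessian.
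\end{abstract}

\maketitle

\section{Introduction and Main Results}

\subsection{Settings and objective}

A kinetic sampler for $\mu_x\propto e^{-U}$ on $\R^d$ is a Markov process $(X_t,V_t)$ with $\dot X_t=V_t$ which preserves $\mu=\mu_x\otimes\kappa$, for some velocity law $\kappa$. We consider three such processes. In each of them the velocity is redrawn from $\kappa$ at a constant rate $\gamma>0$, and we write $\Pi_vf(x)=\int f(x,w)\kappa(\mathrm dw)$.
\begin{itemize}
\item \emph{Randomized Hamiltonian Monte Carlo} (RHMC) \cite{BRSS} has $\kappa=\mathcal N(0,\Id)$ and generator
\[\mathcal Lf=v\cdot\nabla_xf-\nabla U\cdot\nabla_vf+\gamma(\Pi_vf-f).\]
\item The \emph{Zig-Zag Process} (ZZP) \cite{BFR} has $\kappa$ standard Gaussian or uniform on $\{-1,1\}^d$, and
\[\mathcal Lf=v\cdot\nabla_xf+\sum_{i=1}^d(v_i\partial_iU)_+\big(f(x,v-2v_ie_i)-f\big)+\gamma(\Pi_vf-f).\]
\item The \emph{Bouncy Particle Sampler} (BPS) \cite{BVD} has $\kappa$ rotation invariant and, with $n=\nabla U/|\nabla U|$,
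\[\mathcal Lf=v\cdot\nabla_xf+(v\cdot\nabla U)_+\big(f(x,v-2(v\cdot n)n)-f\big)+\gamma(\Pi_vf-f).\]
\end{itemize}

Suppose that $U$ is convex and that $\mu_x$ has log-Sobolev constant $\rho$. Monmarch\'e and Wang \cite{MW} showed that the relative entropy of a well-tuned RHMC decays at a rate of order $\sqrt\rho$, to be compared with $\rho$ for the overdamped Langevin diffusion. They also showed that nothing similar holds for ZZP and BPS. Our objective is to prove these two theorems, with their full hypotheses and constants, from textbook facts on entropy and optimal transport.

The theorems are stated at the end of this introduction and proven in Sections~\ref{sec:rhmc} and~\ref{sec:neg}. Section~\ref{sec:open} contains an extension and two questions.

\subsection{Known results}\label{subsec:known}

In $L^2(\mu)$, the square-root speedup was obtained in \cite{CLW,LW} through the space-time Poincar\'e inequalities of \cite{AAMN}. In relative entropy it is due to Lu \cite{Lu}, for the kinetic Langevin diffusion. Lu adds to the entropy the corrector $\E[(X_t-T_t(X_t))\cdot V_t]$, where $T_t$ is the Brenier map from the law of $X_t$ to $\mu_x$. Its evolution is controlled by a second-order differential inequality for the Wasserstein distance and by a stress estimate for $T_t$. These are established for a class of regular solutions, and the general case follows by approximation. The proof for RHMC in \cite{MW} imports these three steps and adds a propagation of regularity in the Schwartz class.

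The method has since been developed in several directions. Li and Lu derived space-time log-Sobolev and HWI inequalities, and a kinetic evolution variational inequality \cite{LL1,LL2}. Mitra, Srinivasan, Wang and Wibisono \cite{MSWW} bounded the time-averaged entropy of the position along the Hamiltonian flow. They deduced a contraction for RHMC after a given number of refreshments, rather than at a given time. Bou-Rabee \cite{BR1,BR2} obtained versions for discretized dynamics. As far as we know, all these arguments rely on the second variation in time of a squared Wasserstein distance, and so on a transport map that moves with the solution.

We use one transport map for a whole time interval, namely that of the time-averaged law. This bounds the entropy of a time average, whereas we need the time average of the entropy, which is larger. The difference is the information that the position carries about the time. For $N$ independent copies of the process this information is $o(N)$, while the other terms are proportional to $N$ and the constants do not depend on the dimension. The difference therefore disappears as $N\to\infty$.

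This combination of averaging and tensorization is what we believe to be new. The ingredients have clear precedents. Pairing the velocity with a Brenier displacement, and controlling the velocity stress by a Gaussian entropy comparison, are ideas of \cite{Lu}. Lemma~\ref{lem:hwi} is a static counterpart of \cite[Theorem 1.2]{LL2}, and its proof follows Cordero-Erausquin's proof \cite{CE} of the HWI inequality of \cite{OV}. Lemma~\ref{lem:affine} is the classical affinity of the mean entropy \cite{RR,HM}, and passing to large tensor powers is a familiar device for transport inequalities, see \cite{Gozlan}. For ZZP and BPS we keep the strategy of \cite{MW}, which plays the finite speed of the process against the iteration of a contraction, and we simplify the counterexamples.

\subsection{Notations and results}

We write $p_t$ for the law of $(X_t,V_t)$, $\nu_t$ for the law of $X_t$, and $\W_r$ for the $L^r$-Wasserstein distance. For a law $p$ on $\R^{2d}$ with position marginal $\nu$, set
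\[\ent_x(p)=\KL(\nu\|\mu_x),\qquad \ent_v(p)=\KL(p\|\nu\otimes\kappa)=\int\KL\big(p(\cdot|x)\|\kappa\big)\,\nu(\mathrm dx).\]
Then $\KL(p\|\mu)=\ent_x(p)+\ent_v(p)$. These three functionals are convex in $p$ and additive over independent copies. The first one, $\KL(p_t\|\mu)$, is nonincreasing along the dynamics because $\mu$ is invariant.

\begin{assumption}\label{ass}
The potential $U\in C^2(\R^d)$ has a bounded Hessian, and $\nabla^2U\ge-K\Id$ for some $K\ge0$. For some $\rho>0$, every smooth probability density $q$ with respect to $\mu_x$ satisfies
\[\int q\log q\dd\mu_x\le\frac1{2\rho}\int\frac{|\nabla q|^2}{q}\dd\mu_x.\]
\end{assumption}

\begin{theorem}\label{thm:rhmc}
Consider RHMC under Assumption~\ref{ass}, with $\delta:=1-K/\rho>0$ and $\gamma=\Gamma\sqrt\rho$, $\Gamma>0$. If $0<\lambda\le\delta^2\Gamma/(9\delta+4\Gamma^2)$, then for all $p_0$ with finite entropy and all $t\ge0$,
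\begin{equation}\label{eq:main}
\KL(p_t\|\mu)\le\frac{1}{1-\pi\lambda/\delta}\,e^{-\lambda\sqrt\rho\,t}\,\KL(p_0\|\mu).
\end{equation}
In particular, if $0<\theta\le\min\{\frac{\Gamma}{18},\frac{\delta}{4\Gamma}\}$ and $\lambda_\Gamma=\frac{\delta\theta}{2(1+\theta)}$, then
\begin{equation}\label{eq:MW}
\KL(p_t\|\mu)\le\frac{1+\theta}{1-\theta}\,e^{-\lambda_\Gamma\sqrt\rho\,t}\,\KL(p_0\|\mu).
\end{equation}
\end{theorem}

For a measurable weight $\mathcal V:\R^{2d}\to[1,\infty)$, let $\|p-\mu\|_{\mathcal V}=\sup_{|f|\le\mathcal V}\int f\dd(p-\mu)$.

\begin{theorem}\label{thm:neg}
Consider ZZP or BPS, with $\mu_x$ standard Gaussian and $\kappa$ compactly supported or standard Gaussian. Let $\mathcal F(p)$ be one of $\KL(p\|\mu)$, $\W_r(p,\mu)$ with $r\in[1,\infty)$, or $\|p-\mu\|_{\mathcal V}$ with
\begin{equation}\label{eq:weight}
\mathcal V(x,v)\le Ce^{C|x|^\alpha}+Ce^{C|v|^2}\qquad\text{for some }C>0,\ \alpha\in(0,1).
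\end{equation}
Then, for all $t\ge0$ and $\varepsilon>0$,
\begin{equation}\label{eq:neg}
\sup_{0<\mathcal F(p_0)\le\varepsilon}\frac{\mathcal F(p_t)}{\mathcal F(p_0)}\ge1,
\end{equation}
with equality for the relative entropy. In particular, no bound $\KL(p_t\|\mu)\le c(t)\KL(p_0\|\mu)$ with $c(t)\to0$ holds on $\{\KL(p_0\|\mu)\le\varepsilon\}$.
\end{theorem}

\begin{remark}
Inequality \eqref{eq:MW} is \cite[Theorem 1]{MW}, where $U$ is also required to be smooth with bounded higher derivatives. Theorem~\ref{thm:neg} contains \cite[Theorem 2]{MW}: condition \eqref{eq:weight} includes all weights of polynomial growth, and the restriction $\alpha<2/3$ made there for Gaussian velocities is not needed.
\end{remark}

\section{Proof of Theorem \ref{thm:rhmc}: Randomized HMC}\label{sec:rhmc}

Replacing $(X_t,V_t)$ by $(\sqrt\rho X_{t/\sqrt\rho},V_{t/\sqrt\rho})$, we may assume that $\rho=1$, so that $\gamma=\Gamma$ and $K=1-\delta$. We use the following classical facts.

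\smallskip
\emph{Talagrand's inequality} \cite{OV,BGL}. The log-Sobolev inequality tensorizes, so the potential $U_N(x)=\sum_{i=1}^NU(x_i)$ on $\R^{Nd}$ satisfies Assumption~\ref{ass} with the same $\rho$ and $K$. It implies
\begin{equation}\label{eq:T2}
\W_2^2(\nu,\mu_x^{\otimes N})\le2\,\KL(\nu\|\mu_x^{\otimes N}).
\end{equation}
It also implies that $\mu$ has a Gaussian moment, so a bound on $\KL(p\|\mu)$ gives a bound on the second moments of $p$.

\smallskip
\emph{The Brenier map} \cite{Brenier,McCann}, \cite[Theorems 2.12 and 4.8]{Villani}. Let $\nu,\nu'$ be probability densities with finite second moments. There is a convex function $\varphi$ such that $T=\nabla\varphi$ pushes $\nu$ to $\nu'$ and $\int|x-T|^2\dd\nu=\W_2^2(\nu,\nu')$. If $\nu'$ has compact support, $\varphi$ can be taken globally Lipschitz. At $\nu$-almost every $x$, the function $\varphi$ has a second-order Taylor expansion, whose Hessian $A(x)$ is positive definite and satisfies
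\begin{equation}\label{eq:MA}
\nu(x)=\nu'(T(x))\det A(x).
\end{equation}

\smallskip
\emph{The variational formula} \cite[Section 1.4]{DE}. For probability measures $\nu,\sigma$ on a Euclidean space, $\KL(\nu\|\sigma)$ is the supremum of $\int f\dd\nu-\log\int e^f\dd\sigma$ over bounded measurable $f$. By truncation, continuous compactly supported $f$ suffice.

\smallskip
Finally, let $h$ be a law on $\R^d$ with mean $u$ and $\KL(h\|\kappa)<\infty$, and let $A$ be positive definite. Expanding the inequalities $\KL(h\|\mathcal N(u,\Id))\ge0$ and $\KL(h\|\mathcal N(0,A^{-1}))\ge0$ gives
\begin{equation}\label{eq:gauss}
|u|^2\le2\,\KL(h\|\kappa),\qquad \log\det A\le2\,\KL(h\|\kappa)+\int v\cdot(A-\Id)v\,h(\mathrm dv).
\end{equation}

\subsection{Preliminary lemmas}

The two lemmas below do not involve the dynamics. For $p=\nu\otimes\kappa$, the first one is the HWI inequality, with $B^2$ the Fisher information of $\nu$.

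\begin{lemma}\label{lem:hwi}
Let $p$ be a law with $\KL(p\|\mu)<\infty$ and position marginal $\nu$. Let $B\ge0$ be such that, for every smooth vector field $\xi=\xi(x)$ with bounded Jacobian $\nabla\xi$,
\begin{equation}\label{eq:B}
\int\big(\xi\cdot\nabla U-v\cdot\nabla\xi\,v\big)\dd p\le B\,\|\xi\|_{L^2(\nu)}.
\end{equation}
Then, for every $\nu'$ with $\KL(\nu'\|\mu_x)<\infty$, writing $W=\W_2(\nu,\nu')$,
\[\ent_x(p)-\KL(\nu'\|\mu_x)\le2\,\ent_v(p)+BW+\frac K2W^2.\]
\end{lemma}

\begin{proof}
Conditioning $\nu'$ on a large ball changes $\KL(\nu'\|\mu_x)$ and $W$ arbitrarily little, so we may assume that $\nu'$ has compact support. Let $\varphi,T,A$ be as above, with $\varphi$ Lipschitz, and let $\xi=x-T$.

Let $\varphi_\epsilon$ be a standard mollification of $\varphi$. Its gradient is bounded uniformly in $\epsilon$, and its Hessian is bounded and nonnegative. Wherever $\varphi$ has a second-order expansion, inserting this expansion in the convolution shows that $\nabla\varphi_\epsilon\to T$ and $\nabla^2\varphi_\epsilon\to A$. Apply \eqref{eq:B} to $x-\nabla\varphi_\epsilon$. By Fatou's lemma for the term $v\cdot\nabla^2\varphi_\epsilon\,v$ and dominated convergence for the others,
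\begin{equation}\label{eq:a}
\int\big(\xi\cdot\nabla U+v\cdot(A-\Id)v\big)\dd p\le BW.
\end{equation}
Next, let $q,q'$ be the densities of $\nu,\nu'$ with respect to $\mu_x$. By \eqref{eq:MA} and $\nabla^2U\ge-K\Id$,
\[\log q-\log q'(T)=\log\det A+U-U(T)\le\log\det A+\xi\cdot\nabla U+\frac K2|\xi|^2\qquad\nu\text{-a.e.}\]
Bound $\log\det A(x)$ by \eqref{eq:gauss} with $h=p(\cdot|x)$ and integrate against $\nu$. This gives
\[\ent_x(p)-\KL(\nu'\|\mu_x)\le2\,\ent_v(p)+\int\big(v\cdot(A-\Id)v+\xi\cdot\nabla U\big)\dd p+\frac K2W^2,\]
and \eqref{eq:a} concludes the proof.
\end{proof}

\begin{lemma}\label{lem:affine}
Let $(\nu_s)_{s\in[0,t]}$ be a measurable family of laws on $\R^d$, let $w$ be a probability density on $[0,t]$, and set $\bar\nu_N=\int_0^tw(s)\,\nu_s^{\otimes N}\dd s$. Then
\[\liminf_{N\to\infty}\frac1N\KL(\bar\nu_N\|\mu_x^{\otimes N})\ge\int_0^tw(s)\,\KL(\nu_s\|\mu_x)\dd s.\]
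\end{lemma}

\begin{proof}
The space $C_c(\R^d)$ is separable for the uniform norm. By the variational formula, there are thus bounded functions $f_1=0,f_2,f_3,\dots$ with $\int e^{f_k}\dd\mu_x=1$ such that $\KL(\nu\|\mu_x)=\sup_k\int f_k\dd\nu$ for all $\nu$. The function $F(x)=\max_{k\le n}\sum_{i=1}^Nf_k(x_i)$ satisfies $\int e^F\dd\mu_x^{\otimes N}\le n$. Hence
\[\KL(\bar\nu_N\|\mu_x^{\otimes N})\ge\int F\dd\bar\nu_N-\log n\ge N\int_0^tw(s)\Big(\max_{k\le n}\int f_k\dd\nu_s\Big)\dd s-\log n.\]
Divide by $N$ and let $N\to\infty$. Then let $n\to\infty$, using monotone convergence.
\end{proof}

\subsection{A time-integrated inequality}

From now on $\KL(p_0\|\mu)<\infty$, so the entropies and the second moments of $p_s$ are bounded uniformly in $s$.

\begin{proposition}\label{prop:st}
For every Lipschitz function $\psi$ on $[0,t]$ with $\psi(0)=\psi(t)=0$,
\begin{equation}\label{eq:st}
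\int_0^t\psi^2\,\ent_x(p_s)\dd s\le\int_0^t\Big(\frac4\delta\psi^2+\frac4{\delta^2}(\gamma\psi-2\psi')^2\Big)\ent_v(p_s)\dd s.
\end{equation}
\end{proposition}

\begin{proof}
By homogeneity, assume that $\int_0^t\psi^2=1$. Let $(X_s,V_s)\in\R^{Nd}\times\R^{Nd}$ consist of $N$ independent copies of the process, and set
\[\bar p=\int_0^t\psi^2(s)\,p_s^{\otimes N}\dd s,\]
with position marginal $\bar\nu_N$. Entropies of $\bar p$ are taken relative to $\mu^{\otimes N}$. By convexity they are finite, and
\begin{equation}\label{eq:conv}
\ent_v(\bar p)\le N\int_0^t\psi^2\,\ent_v(p_s)\dd s.
\end{equation}

Let $\xi$ be a smooth vector field on $\R^{Nd}$ with bounded Jacobian, and let $m(s)=\E[\xi(X_s)\cdot V_s]$. Each block of $V_s$ is replaced at rate $\gamma$ by a centered variable, so Dynkin's formula reads
\[m'(s)+\gamma m(s)=\E\big[V_s\cdot\nabla\xi(X_s)V_s-\xi(X_s)\cdot\nabla U_N(X_s)\big].\]
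It applies because all the terms grow at most quadratically. By the first inequality in \eqref{eq:gauss}, applied conditionally on $X_s$, we also have $m(s)^2\le2N\,\ent_v(p_s)\,\E|\xi(X_s)|^2$. Integration by parts in time and the Cauchy--Schwarz inequality then give
\[\int\big(\xi\cdot\nabla U_N-v\cdot\nabla\xi\,v\big)\dd\bar p=\int_0^t(2\psi'-\gamma\psi)\,\psi\,m\dd s\le B\,\|\xi\|_{L^2(\bar\nu_N)},\]
where
\begin{equation}\label{eq:Bdef}
B^2=2N\int_0^t(\gamma\psi-2\psi')^2\,\ent_v(p_s)\dd s.
\end{equation}
We can therefore apply Lemma~\ref{lem:hwi} to $\bar p$ in dimension $Nd$, with $\nu'=\mu_x^{\otimes N}$. Since $W^2\le2\,\ent_x(\bar p)$ by \eqref{eq:T2}, we get
\[\delta\,\ent_x(\bar p)\le2\,\ent_v(\bar p)+B\sqrt{2\,\ent_x(\bar p)}\le2\,\ent_v(\bar p)+\frac\delta2\ent_x(\bar p)+\frac{B^2}\delta,\]
that is,
\begin{equation}\label{eq:static}
\ent_x(\bar p)\le\frac4\delta\,\ent_v(\bar p)+\frac2{\delta^2}B^2.
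\end{equation}
By \eqref{eq:conv} and \eqref{eq:Bdef}, $\ent_x(\bar p)/N$ is at most the right-hand side of \eqref{eq:st}. Let $N\to\infty$ and use Lemma~\ref{lem:affine}.
\end{proof}

\subsection{Conclusion}\label{subsec:end}

Let $\Phi_t$ be the Hamiltonian flow. Conditioning on the last refreshment before time $t$ gives
\[p_t=e^{-\gamma t}(\Phi_t)_\#p_0+\int_0^t\gamma e^{-\gamma(t-s)}(\Phi_{t-s})_\#(\nu_s\otimes\kappa)\dd s.\]
As $\Phi_t$ preserves $\mu$, convexity yields
\[\KL(p_t\|\mu)\le Y(t):=e^{-\gamma t}\,\KL(p_0\|\mu)+\int_0^t\gamma e^{-\gamma(t-s)}\,\ent_x(p_s)\dd s.\]
Set $D(s)=Y(s)-\ent_x(p_s)$. Then $D(s)\ge\ent_v(p_s)$, and $Y$ is absolutely continuous with $Y'=-\gamma D$. Adding $\int_0^t\psi^2D$ to both sides of \eqref{eq:st}, we obtain
\begin{equation}\label{eq:Y}
\int_0^t\psi^2\,Y\dd s\le\int_0^t\Big(\Big(1+\frac4\delta\Big)\psi^2+\frac4{\delta^2}(\gamma\psi-2\psi')^2\Big)D\dd s.
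\end{equation}
Choose $\psi(s)=e^{\lambda s/2}\eta(s)$ with $\eta(s)=\sin\big(\frac\delta2\min\{s,\,t-s,\,\pi/\delta\}\big)$. This cutoff satisfies
\[\eta^2+(2\eta'/\delta)^2=1\quad\text{a.e.},\qquad\int_0^t(1-\eta^2)\dd s\le\frac\pi\delta.\]
Since $0<\lambda\le\gamma$, the Cauchy--Schwarz inequality gives
\[(\gamma\psi-2\psi')^2=e^{\lambda s}\big((\gamma-\lambda)\eta-2\eta'\big)^2\le e^{\lambda s}(\gamma^2+\delta^2).\]
The factor in front of $D$ in \eqref{eq:Y} is thus at most $e^{\lambda s}(5+4/\delta+4\gamma^2/\delta^2)$. By $\delta\le1$ and the condition on $\lambda$, this is at most $e^{\lambda s}\gamma/\lambda$. With $Z(s)=e^{\lambda s}Y(s)$, we have shown that $\lambda\int_0^t\eta^2Z\le\gamma\int_0^te^{\lambda s}D$. Therefore, for all $t\ge0$,
\[Z(t)-Z(0)=\int_0^t\big(\lambda Z-\gamma e^{\lambda s}D\big)\dd s\le\lambda\int_0^t(1-\eta^2)Z\dd s\le\frac{\pi\lambda}\delta\max_{[0,t]}Z.\]
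Applying this at a time where $Z$ reaches its maximum over $[0,t]$ gives $(1-\pi\lambda/\delta)\max_{[0,t]}Z\le Z(0)$. Moreover $\pi\lambda/\delta\le\pi/12<1$, because $9\delta+4\Gamma^2\ge12\sqrt\delta\,\Gamma$. This proves \eqref{eq:main}.

To deduce \eqref{eq:MW}, note that $\theta^2\le1/72$, and that
\[\lambda_\Gamma\,\frac{9\delta+4\Gamma^2}{\delta^2\Gamma}\le\frac{9\theta}{2\Gamma}+\frac{2\theta\Gamma}{\delta}\le\frac14+\frac12,\qquad1-\frac{\pi\lambda_\Gamma}{\delta}\ge1-\frac{2\theta}{1+\theta}=\frac{1-\theta}{1+\theta}.\]
So \eqref{eq:main} applies with $\lambda=\lambda_\Gamma$ and implies \eqref{eq:MW}.\qed

\section{Proof of Theorem \ref{thm:neg}: ZZP and BPS}\label{sec:neg}

One family of initial conditions serves for all the functionals and both types of velocity. It is obtained by moving a small piece of $\mu$ to a distance of order $T$.

\begin{lemma}\label{lem:far}
There are $\beta\in(0,1)$ and initial laws $(p_0^T)_{T>0}$ such that $\mathcal F(p_0^T)\to0$ as $T\to\infty$, while the law $p_T^T$ reached at time $T$ satisfies $\mathcal F(p_T^T)\ge\frac18e^{-2T^\beta}$.
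\end{lemma}

\begin{proof}
Take $\beta\in(\alpha,1)$ for the weighted norm, and $\beta=1/2$ in the other cases. Fix $b$ with $\kappa(|v|\le b)\ge1/2$, and let $c=b+\int|v|\dd\kappa$. For $y\ge0$, let $\sigma_y=\mathcal N(ye_1,\Id)\otimes\kappa(\,\cdot\mid|v|\le b)$, so that $\sigma_0\le2\mu$. Set
\[p_0^T=(\mu-a\sigma_0)+a\sigma_R,\qquad a=\tfrac12e^{-T^\beta},\qquad R=4(1+cT).\]
The probability measures $p_0^T$ and $\mu$ share the nonnegative part $\mu-a\sigma_0$. Using respectively the joint convexity of $\KL$, the coupling by translation, and \eqref{eq:weight}, we get
\[\KL(p_0^T\|\mu)\le\frac{aR^2}2,\qquad\W_r^r(p_0^T,\mu)\le aR^r,\qquad\|p_0^T-\mu\|_{\mathcal V}\le C'ae^{CR^\alpha},\]
with $C'$ independent of $T$. Hence $\mathcal F(p_0^T)\to0$.

The speed $|V_s|$ only changes at refreshments, where it is redrawn independently of the Poisson clock. Starting from $\sigma_y$, we thus have $\E|V_s|\le c$ for all $s$, and so $\E_{\sigma_y}|X_T\cdot e_1-y|\le1+cT=R/4$. The function $f(x)=\min\{1,|x_1|/R\}$ satisfies $1-|x_1-R|/R\le f(x)\le|x_1|/R$. By linearity and the invariance of $\mu$,
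\[\int f\dd(p_T^T-\mu)=a\big(\E_{\sigma_R}f(X_T)-\E_{\sigma_0}f(X_T)\big)\ge a\Big(\frac34-\frac14\Big)=\frac a2.\]
Now $f$ is $1$-Lipschitz with values in $[0,1]$. So $\W_r(p_T^T,\mu)$ and $\|p_T^T-\mu\|_{\mathcal V}$ are at least $a/2$, and Pinsker's inequality gives $\KL(p_T^T\|\mu)\ge a^2/2$. In all cases $\mathcal F(p_T^T)\ge a^2/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:neg}]
The case $t=0$ is trivial. Suppose that, for some $t,\varepsilon>0$, the supremum in \eqref{eq:neg} is $\ell<1$. By iteration, $\mathcal F(p_{nt})\le\ell^n\varepsilon$ whenever $\mathcal F(p_0)\le\varepsilon$. Taking $p_0=p_0^{nt}$, we find $\frac18e^{-2(nt)^\beta}\le\ell^n\varepsilon$ for all large $n$, which is impossible since $\beta<1$. For the relative entropy, the supremum is at most $1$ by monotonicity.
\end{proof}

\section{An Extension and Open Questions}\label{sec:open}

The second open question of \cite{MW} asks whether the condition $K<\rho$ can be relaxed. In the proof of Proposition~\ref{prop:st}, the measure $\nu'$ is chosen after averaging in time, so it may depend on $\bar p$ at no cost. This removes the condition.

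\begin{proposition}
Under Assumption~\ref{ass}, for any $K\ge0$ and $\gamma>0$, RHMC satisfies
\[\KL(p_t\|\mu)\le2\exp\Big(-\frac{\rho\gamma\,t}{25\rho+12K+12\gamma^2}\Big)\KL(p_0\|\mu),\qquad t\ge0.\]
For $\gamma=\sqrt{\rho+K}$, the rate is at least $\rho/(37\sqrt{\rho+K})$.
\end{proposition}

\begin{proof}
Rescale to $\rho=1$ and set $\tau=1/(1+K)$. In the proof of Proposition~\ref{prop:st}, take for $\nu'$ the law at time $\tau$ of the diffusion with generator $\Delta-\nabla U_N\cdot\nabla$ started from $\bar\nu_N$. Let $G=\ent_x(\bar p)-\KL(\nu'\|\mu_x^{\otimes N})$. The log-Sobolev inequality gives $G\ge(1-e^{-2\tau})\ent_x(\bar p)\ge\frac23\tau\,\ent_x(\bar p)$, see \cite[Theorem 5.2.1]{BGL}. By the energy identity for this gradient flow \cite[Section 11.2]{AGS}, $G$ is the integral over $[0,\tau]$ of its squared $\W_2$-speed, so $W^2\le\tau G$. Lemma~\ref{lem:hwi} now gives
\[G\le2\,\ent_v(\bar p)+B\sqrt{\tau G}+\frac G2\le2\,\ent_v(\bar p)+\tau B^2+\frac{3G}4.\]
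Thus \eqref{eq:static} is replaced by $\ent_x(\bar p)\le12(1+K)\ent_v(\bar p)+6B^2$, and \eqref{eq:st} holds with the weight $12(1+K)\psi^2+12(\gamma\psi-2\psi')^2$. Repeat Section~\ref{subsec:end} with $\delta=1$ in the definition of $\eta$. The factor in front of $D$ is at most $e^{\lambda s}(25+12K+12\gamma^2)$, so we may take $\lambda=\gamma/(25+12K+12\gamma^2)$, for which $\pi\lambda<1/2$.
\end{proof}

We close with two questions.
\begin{enumerate}
\item The dynamics enters Proposition~\ref{prop:st} only through the evolution of $\E[\xi(X_s)\cdot V_s]$. Can the extra terms created by bounces be controlled for the velocity jump processes of \cite{MRZ}, whose entropic behavior is left open in \cite{MW}?
\item Does averaging over the iterations of a splitting scheme, followed by tensorization, simplify the discrete-time entropy estimates of \cite{BR1,BR2}?
\end{enumerate}

\end{document}
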